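\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\def\Rset{{\mathbb R}}
\def\Fscr{{\cal F}}
\def\Pscr{{\cal P}}
\def\Rscr{{\cal R}}
\def\Sscr{{\cal S}}
\def\eps{\varepsilon}

\begin{document}

\title{\large\bf Puzzles as Cuts: A Short Proof of the Extension Criterion\\
for Concave Cocirculations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the part of the triangular lattice lying in a convex lattice
polygon, and let $\sigma$ be a function on its boundary edges. When does
$\sigma$ consist of the increments of a concave function that is affine on
each triangle of $G$? Apart from obvious linear conditions, the answer is
given by inequalities indexed by {\em puzzles}. This was proved by Knutson,
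Tao and Woodward when the polygon is a triangle, and by Karzanov in general.

We give a short self-contained proof of the general theorem. One
perturbation, which lifts each vertex in proportion to the dimension of the
face containing it, reduces the question to systems of non-overlapping
rhombi. Such a system is a network flow problem, and its cuts are puzzles.
\end{abstract}

\noindent{\sl Keywords\/}: Discrete concave function, Cocirculation, Hive,
Puzzle, Flow, Cut

\section{Introduction}\label{sec:intr}

Put $\xi_1=(1,0)$, $\xi_2=(-1,\sqrt3)/2$ and $\xi_3=(-1,-\sqrt3)/2$. (Any
three vectors that span the plane and add up to zero can be brought to these
by a linear map.) Drawing an edge from $x$ to $x+\xi_i$ for every point $x$
of the lattice they generate and every $i$, we cut the plane into {\em little
triangles}. Let $\Rscr$ be a convex polygon made of little triangles. The
vertices and edges lying in $\Rscr$ form a digraph $G=(V,E)$, called a {\em
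convex grid}. Those on the boundary of $\Rscr$ are {\em outer}, and $E_0$
denotes the set of outer edges.

A function $f:V\to\Rset$ generates the {\em cocirculation} $h:E\to\Rset$
given by $h(u,v):=f(v)-f(u)$. We extend $f$ to $\Rscr$ affinely on each little
triangle, and call $h$ {\em concave} if this extension is concave. The
restriction of $h$ to $E_0$ is its {\em border}. A function
$\sigma:E_0\to\Rset$ is {\em feasible} if it is the border of a concave
cocirculation. The problem is to describe the feasible functions.

When $\Rscr$ is a triangle, the concave functions $f$ are known as {\em
hives} and their dual diagrams as {\em honeycombs}. By work of
Klyachko~\cite{Kl} and Knutson and Tao~\cite{KT}, the feasible functions are
then the spectra of triples of Hermitian matrices with zero sum, which are the
subject of Horn's conjecture~\cite{Ho}. Other proofs of this correspondence
appear in~\cite{DK} and, recently, in~\cite{MPW}; we do not use it.

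Knutson, Tao and Woodward~\cite{KTW} described the feasible functions for a
triangle by puzzle inequalities. Their proof starts from the theorem on {\em
largest lifts}~\cite[Theorem~2]{KT}, which supplies a honeycomb with only
simple degeneracies. They show that over a generic point of a regular facet of
the feasible cone this honeycomb is an overlay of two smaller ones, that all
its crossings turn the same way, and that such an overlay gives a puzzle.
Karzanov~\cite{Kar} extended the criterion to all convex grids by another
method. He decomposes a solution of the dual linear program into triangles and
paths, and then removes wrongly oriented triangles, crossings and overlaps by
a series of rearrangements.

Our purpose is to prove Karzanov's theorem in a simpler way. The proof has two
lemmas. The first says that a strictly monotone feasible border has a concave
extension in which no two tight rhombi overlap. The second says that the
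concavity conditions on non-overlapping rhombi form a flow problem whose cut
conditions are puzzle inequalities. No analysis of facets, genericity
assumption, induction or rearrangement of paths is needed, and all shapes of
$\Rscr$ are treated at once.

Several ingredients come from earlier work. The plan of reading a puzzle off
an extension with only simple degeneracies is that of~\cite{KTW}. For a
triangle, an extension as in the first lemma was found by Knutson and
Tao~\cite{KT}; Buch~\cite[Proposition~1]{Bu} proves its existence in terms of
hives, by growing a region whose inner vertices can be raised. The network in
the second lemma is essentially the graph of~\cite[Section~3]{Bu} with one
directed arc added for each rhombus. B\"urgisser and Ikenmeyer~\cite{BI}
treated hives as flows, and encoded tight rhombi in a residual network, for
algorithmic purposes. The steps we have not found in the literature are the
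explicit perturbation that proves the first lemma, and the derivation of the
puzzle criterion from the cuts of this network.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:theorem}
defines puzzles and states the theorem. The two lemmas occupy
Sections~\ref{sec:flat} and~\ref{sec:flow}, and Section~\ref{sec:proof}
deduces the theorem from them. Section~\ref{sec:concl} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

The sides of a little triangle form a directed circuit. The triangle is {\em
normal} if this circuit runs counterclockwise, and {\em turned-over}
otherwise. Thus each edge of the lattice has a normal triangle on its left and
a turned-over one on its right. We split $E_0$ into the set $E_0^+$ of edges
having $\Rscr$ on the left and the set $E_0^-$ of edges having $\Rscr$ on the
right. As $\Rscr$ is simply connected, a function on $E$ is a cocirculation if
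and only if its values on the sides of each little triangle add up to zero.

A {\em little rhombus} $\rho$ is the union of two little triangles with a
common edge $d$, its {\em diagonal}. Write the boundary circuit of its normal
triangle as $(a,d,c)$, and let $a'$ and $c'$ be the sides of $\rho$ opposite
to $a$ and $c$. This notation is used for every rhombus below. Note that
$\rho$ lies on the left of $a,c$ and on the right of $a',c'$.
\begin{center}
\unitlength=1mm
\begin{picture}(42,25)
\put(5,5){\circle*{1}}\put(25,5){\circle*{1}}
\put(15,20){\circle*{1}}\put(35,20){\circle*{1}}
\put(5,5){\vector(1,0){19.5}}
\put(15,20){\vector(1,0){19.5}}
\put(25,5){\vector(-2,3){9.7}}
\put(15,20){\vector(-2,-3){9.7}}
\put(35,20){\vector(-2,-3){9.7}}
\put(1,3){$u$}\put(27,3){$v$}\put(10,20){$v'$}\put(37,20){$u'$}
\put(14,1.5){$a$}\put(24,21.5){$a'$}
\put(6,12){$c$}\put(32,11){$c'$}\put(21.5,12.5){$d$}
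\end{picture}
\end{center}
Let $u,u'$ be the acute and $v,v'$ the obtuse vertices of $\rho$. If $f$
generates $h$, their {\em discrepancy} at $\rho$ is
\begin{equation}\label{eq:delta}
\begin{split}
\delta_f(\rho)=\delta_h(\rho)&:=f(v)+f(v')-f(u)-f(u')\\
 &\phantom{:}=h(a)-h(a')=h(c')-h(c).
\end{split}
\end{equation}
The function $f$ is concave on $\rho$ when $\delta_f(\rho)\ge0$, and affine on
$\rho$ when $\delta_f(\rho)=0$. In the latter case we call $\rho$ {\em flat}.
Since $\Rscr$ is convex, $h$ is concave if and only if $\delta_h(\rho)\ge0$
for all little rhombi $\rho$ of $G$. (Check concavity on segments that miss
the vertices, and use continuity.) Hence the feasible functions form a linear
image of a polyhedral cone, and in particular a closed set.

We write $\sigma(X)$ for $\sum_{e\in X}\sigma(e)$, and similarly for other
functions. Every feasible $\sigma$ obeys the {\em zero-sum condition}
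\begin{equation}\label{eq:zero}
\sigma(E_0^+)=\sigma(E_0^-)
\end{equation}
and is {\em monotone}:
\begin{equation}\label{eq:mon}
\sigma(e)\ge\sigma(e')\quad\mbox{whenever $e'$ directly follows $e$ on a side
of $\Rscr$.}
\end{equation}
If all inequalities in~\eqref{eq:mon} are strict, $\sigma$ is {\em strictly
monotone}.

The only outside tool is the uncapacitated case of Gale's theorem on flows.

\begin{theorem}[\cite{Ga}]\label{tm:gale}
Let $D$ be a finite digraph with node set $N$, and let $q:N\to\Rset$ satisfy
$q(N)=0$. Suppose that $q(U)\ge0$ for every set $U\subseteq N$ that no arc
enters. Then there is a nonnegative function $g$ on the arcs whose outflow
minus inflow equals $q(n)$ at each node $n$.
\end{theorem}

\noindent(Indeed, by Farkas' lemma it suffices to have $\sum_n t(n)q(n)\ge0$
for all $t:N\to\Rset$ that do not increase along any arc. This sum equals
$\int q(\{t>r\})\,dr$, and no arc enters $\{t>r\}$.)

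\section{Theorem}\label{sec:theorem}

We use the definition of puzzles from~\cite{Kar}. Let $H$ be the digraph whose
vertices are the midpoints $m_e$ of the edges $e\in E$, and which has one
straight edge from $m_a$ to $m_{a'}$ for each little rhombus of $G$. This edge
passes through the interior of the normal triangle on the left of $a$, and
then through that of the turned-over triangle on the right of $a'$. The
components of $H$ are straight directed paths. A path of $H$ from $m_e$ to
$m_{e'}$ is said to {\em leave} $e$ and {\em enter} $e'$. {\em Degenerate}
paths, consisting of one vertex, are allowed.

\medskip
\noindent{\bf Definition.} A {\em puzzle} $\Pi=(\Fscr,\Pscr)$ consists of a
set $\Fscr$ of little triangles of $G$ and a set $\Pscr$ of paths of $H$ with
the following properties.
\begin{itemize}
\item[(i)] The members of $\Fscr\cup\Pscr$ have pairwise disjoint interiors.
\item[(ii)] Each side of a normal triangle of $\Fscr$ is entered by exactly
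one path of $\Pscr$, and each side of a turned-over triangle of $\Fscr$ is
left by exactly one.
\item[(iii)] Each path of $\Pscr$ leaves a side of a turned-over triangle of
$\Fscr$ or an edge of $E_0^+$, and enters a side of a normal triangle of
$\Fscr$ or an edge of $E_0^-$.
\end{itemize}
The sets of edges in $E_0^+$ and in $E_0^-$ that are left or entered by a path
of $\Pscr$ are denoted by $b^+(\Pi)$ and $b^-(\Pi)$, respectively.

\begin{theorem}[{\cite[Theorem~3.1]{Kar}}]\label{tm:main}
Let $G$ be a convex grid. A function $\sigma:E_0\to\Rset$
obeying~\eqref{eq:zero} and~\eqref{eq:mon} is feasible if and only if
\begin{equation}\label{eq:puz}
\sigma(b^+(\Pi))-\sigma(b^-(\Pi))\ge0\qquad\mbox{for every puzzle $\Pi$.}
\end{equation}
\end{theorem}

\section{Flat Rhombi}\label{sec:flat}

Two little rhombi {\em overlap} if they share a little triangle.

\begin{lemma}\label{lm:flat}
Let $\sigma$ be feasible and strictly monotone. Among the concave
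cocirculations with border $\sigma$, let $h$ have the fewest flat rhombi. Then
no two flat rhombi of $h$ overlap.
\end{lemma}

\begin{proof}
Let $f$ generate $h$, and consider the convex polyhedron
$$
Q:=\{(x,y):\ x\in\Rscr,\ y\le f(x)\}.
$$
Its upper facets project onto the maximal regions on which $f$ is affine; we
call these {\em cells}. Each cell is a convex union of little triangles, and a
little rhombus is flat exactly when it lies in a cell. It suffices to show
that each cell is contained in a little rhombus, for then the flat rhombi are
themselves cells.

For $v\in V$, let $k(v)$ be the dimension of the smallest face of $Q$
containing the point $(v,f(v))$. Faces of a facet of $Q$ are faces of $Q$.
Therefore, for {\em every} cell $Z$ containing $v$,
\begin{equation}\label{eq:k}
k(v)=2-(\mbox{the number of sides of $Z$ containing $v$}).
\end{equation}
If $v$ is outer, it cannot be interior to $Z$. Nor can it be interior to a
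side of $Z$: that side would run along the boundary of $\Rscr$, and $\sigma$
would be equal on the two outer edges at $v$, against strict monotonicity. So
$k$ vanishes on the outer vertices.

Fix a cell $Z$. For a side $s$ of $Z$, let $L_s$ be the next lattice line
parallel to $s$ in the direction of $Z$, and let $\ell_s$ be the affine
function equal to $0$ on $s$ and to $1$ on $L_s$. On the vertices of $G$ in
$Z$, the function $p_s:=\min\{\ell_s,1\}$ is $0$ on $s$ and $1$ elsewhere. So
by~\eqref{eq:k} we have $k=\sum_s p_s+{\rm const}$ on these vertices. Now
$p_s$ is affine on either side of $L_s$. Its discrepancy is $1$ at the rhombi
whose diagonal lies on $L_s$, and $0$ at all others. Hence for each little
rhombus $\rho\subseteq Z$,
\begin{equation}\label{eq:dk}
\delta_k(\rho)=|\{s:\ \mbox{the diagonal of $\rho$ lies on $L_s$}\}|\ \ge\ 0.
\end{equation}

Thus $\delta_k\ge0$ at all flat rhombi of $h$. It follows that for small
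$\eps>0$ the function $f+\eps k$ generates a concave cocirculation with border
$\sigma$ and with no new flat rhombi. By the choice of $h$, no flat rhombus is
lost either. So $\delta_k(\rho)=0$ for all $\rho\subseteq Z$.

If some $L_s$ met the interior of $Z$, it would contain the diagonal of a
little rhombus in $Z$, and \eqref{eq:dk} would be positive there. Consequently
$Z$ lies in the strip $0\le\ell_s\le1$ for each of its sides $s$. The strips
of two non-parallel sides intersect in a little rhombus, and this rhombus
contains $Z$.
\end{proof}

\section{Flow Model}\label{sec:flow}

\begin{lemma}\label{lm:flow}
Let $\sigma$ obey~\eqref{eq:zero} and~\eqref{eq:puz}, and let $\Sscr$ be a set
of pairwise non-overlapping little rhombi of $G$. Then there is a
cocirculation $h$ with border $\sigma$ such that $\delta_h(\rho)\ge0$ for all
$\rho\in\Sscr$.
\end{lemma}

\begin{proof}
Tile $\Rscr$ by the rhombi of $\Sscr$ and the remaining little triangles. We
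sort the sides of each tile into {\em groups}: the three sides of a triangle
form one group, and the sides of a rhombus form the two groups $\{a,a'\}$ and
$\{c,c'\}$. An outer edge belongs to one group. Any other side of a tile
belongs to two, one from the tile on its left and one from the tile on its
right.

Let $D$ be the digraph whose nodes are the groups, with
\begin{itemize}
\item two opposite arcs between any two groups that share an edge, and
\item one arc from $\{a,a'\}$ to $\{c,c'\}$ for each $\rho\in\Sscr$.
\end{itemize}
Give a group $n$ the supply $q(n):=\sigma(n\cap E_0^+)-\sigma(n\cap E_0^-)$.
The total supply is zero by~\eqref{eq:zero}.

\medskip
{\em Cuts give puzzles.} Let $U$ be a set of nodes that no arc enters, and let
$X\subseteq E$ be the union of the groups in $U$. Because of the arcs of the
first kind, a group outside $U$ is disjoint from $X$. Because of those of the
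second kind, $\{c,c'\}\in U$ implies $\{a,a'\}\in U$. So each tile is {\em
full} (all its sides are in $X$), or {\em empty} (none is), or a {\em
half-full} rhombus ($a,a'\in X$ and $c,c'\notin X$).

Let $\Fscr$ be the set of little triangles lying in full tiles, and let $X'$
consist of $X$ and the diagonals of the full rhombi. Take the subgraph of $H$
formed by the vertices $m_e$, $e\in X'$, and the edges $(m_a,m_{a'})$ of the
half-full rhombi. Let $\Pscr$ be the set of its components; these are paths,
possibly degenerate. We claim that $\Pi=(\Fscr,\Pscr)$ is a puzzle.

Property~(i) holds since each edge of this subgraph runs inside its own
half-full tile. Next, immediately to the left of an edge $e\in X'$ there lies
exactly one of the following: a half-full rhombus with $a=e$, a normal
triangle of $\Fscr$, or the exterior of $\Rscr$ (when $e\in E_0^-$). The
unique path through $m_e$ continues in the first case and ends at $m_e$ in the
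other two. Likewise, to the right of $e$ there lies a half-full rhombus with
$a'=e$, a turned-over triangle of $\Fscr$, or the exterior (when $e\in
E_0^+$), and the path begins at $m_e$ exactly in the last two cases. As $X'$
contains all sides of the triangles of $\Fscr$, this proves (ii) and~(iii). It
also shows that $b^\pm(\Pi)=X\cap E_0^\pm$. Hence, by~\eqref{eq:puz},
$$
q(U)=\sigma(b^+(\Pi))-\sigma(b^-(\Pi))\ge0 .
$$

{\em Flows give cocirculations.} Theorem~\ref{tm:gale} now provides a flow
$g\ge0$ in $D$ with supplies $q$. If $e$ is a common side of two tiles, let
$h(e)$ be the net flow from the group on its right to the group on its left.
For $e\in E_0$, put $h(e):=\sigma(e)$. By the definition of $q$, this too may
be viewed as flow crossing $e$ from right to left, and then flow is conserved
at every node.

A triangular tile lies on the left of all its sides or on the right of all of
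them. So conservation says that $h$ adds up to zero on these sides. For
$\rho\in\Sscr$, let $g_\rho$ be the flow on the arc from $\{a,a'\}$ to
$\{c,c'\}$. Since $\rho$ lies on the left of $a,c$ and on the right of
$a',c'$, conservation at these two nodes reads
$$
h(a)=h(a')+g_\rho,\qquad h(c)+g_\rho=h(c').
$$
Thus $h(a)+h(c)=h(a')+h(c')$, and we define $h$ on the diagonal of $\rho$ to
be minus this number. Now $h$ adds up to zero around every little triangle, so
it is a cocirculation. Its border is $\sigma$, and
$\delta_h(\rho)=g_\rho\ge0$ for $\rho\in\Sscr$ by~\eqref{eq:delta}.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

{\em Necessity.} This is the usual summation (cf.~\cite[Theorem~2]{KTW}). Let
$h$ be a concave cocirculation with border $\sigma$, and let
$\Pi=(\Fscr,\Pscr)$ be a puzzle. If a path of $\Pscr$ leaves $e$ and enters
$e'$, then $h(e)-h(e')\ge0$ by~\eqref{eq:delta}. Add these inequalities over
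$\Pscr$. By (ii) and~(iii), the terms split into those of the triangles of
$\Fscr$, which give zero for each triangle, and those of the paths leaving
$E_0^+$ or entering $E_0^-$.

It remains to see that each $e\in b^+(\Pi)$ is left by exactly one path; the
case of $b^-(\Pi)$ is symmetric. A path entering $e$ is degenerate, so at
least one path leaves $e$. Two nondegenerate paths leaving $e$ would share an
edge, against~(i). Finally, if the degenerate path $m_e$ is in $\Pscr$, then
the normal triangle at $e$ is in $\Fscr$ by~(iii), and then (i) forbids a
nondegenerate path leaving $e$. So the sum is
$\sigma(b^+(\Pi))-\sigma(b^-(\Pi))$, and \eqref{eq:puz} follows.

\medskip
\noindent{\em Sufficiency.} Let $\sigma$ obey \eqref{eq:zero}, \eqref{eq:mon}
and~\eqref{eq:puz}. The function $v\mapsto-|v|^2$ on $V$ has discrepancy $1$
at every little rhombus. The border $\sigma^*$ of its cocirculation is
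therefore feasible, and it is strictly monotone, since it drops by $2$ at each
step along a side. Put
$$
\sigma_\lambda:=(1-\lambda)\sigma+\lambda\sigma^*,
$$
and take the least $\lambda\in[0,1]$ for which $\sigma_\lambda$ is feasible.
It exists because the set of feasible functions is closed.

Suppose that $\lambda>0$. Then $\sigma_\lambda$ is strictly monotone. By
Lemma~\ref{lm:flat}, it is the border of a concave cocirculation $h$ whose
flat rhombi form a non-overlapping set $\Sscr$. By Lemma~\ref{lm:flow}, there
is a cocirculation $h'$ with border $\sigma$ and with $\delta_{h'}\ge0$ on
$\Sscr$. Since $\delta_h>0$ outside $\Sscr$, the cocirculation
$(1-\eps)h+\eps h'$ is concave for small $\eps>0$. Its border is
$\sigma_{(1-\eps)\lambda}$, which contradicts the choice of $\lambda$. Hence
$\lambda=0$, and $\sigma$ is feasible. \hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:concl}

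{\em First}, the sufficiency argument uses puzzles only through the conclusion
of Lemma~\ref{lm:flow}. So it also proves the following. If a monotone
$\sigma$ is infeasible, then there is a set of pairwise non-overlapping rhombi
whose inequalities alone cannot be met by a cocirculation with border
$\sigma$.

\smallskip
{\em Second}, largest lifts need not exist in a general convex grid. If
$\Rscr$ is the hexagon with unit sides and $f$ vanishes on its boundary, then
every nonnegative value at the centre gives a concave function. This is why
Lemma~\ref{lm:flat} minimizes the number of flat rhombi. When $f$ does
maximize a positive combination of its inner values for a strictly monotone
border, concavity of $f+\eps k$ forces $k=0$, and the end of the proof of
Lemma~\ref{lm:flat} applies unchanged. This gives a short proof of the fact,
used in~\cite{KT,Bu} for the saturation theorem, that the cells of such an $f$
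are little triangles and little rhombi.

\smallskip
{\em Third}, the cuts in Lemma~\ref{lm:flow} also give puzzles in the labelled
form of~\cite{KTW}. Split the full and the empty rhombi into triangles, and
label the sides of the resulting pieces by $1$ if they are in $X'$ and by $0$
otherwise. Which puzzles define facets of the feasible cone is a separate
question, treated in~\cite{KTW} and~\cite[Section~7]{Kar}; we do not address
it here.

\begin{thebibliography}{99}

\bibitem{Bu} A.S.~Buch, The saturation conjecture (after A.~Knutson and
T.~Tao), {\sl Enseign. Math.} {\bf 46} (2000) 43--60. Numbering as in
arXiv:math/9810180.

\bibitem{BI} P.~B\"urgisser and C.~Ikenmeyer, A max-flow algorithm for
positivity of Littlewood--Richardson coefficients, {\sl FPSAC 2009, DMTCS
Proc.} {\bf AK} (2009) 265--276.

\bibitem{DK} V.I.~Danilov and G.A.~Koshevoy, Discrete convexity and Hermitian
matrices, {\sl Trudy Mat. Inst. Steklova} {\bf 241} (2003) 68--89.

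\bibitem{Ga} D.~Gale, A theorem on flows in networks, {\sl Pacific J. Math.}
{\bf 7} (1957) 1073--1082.

\bibitem{Ho} A.~Horn, Eigenvalues of sums of Hermitian matrices, {\sl Pacific
J. Math.} {\bf 12} (1962) 225--241.

\bibitem{Kar} A.V.~Karzanov, Concave cocirculations in a triangular grid,
arXiv:math/0304289 (2003).

\bibitem{Kl} A.A.~Klyachko, Stable bundles, representation theory and
Hermitian operators, {\sl Selecta Math.} {\bf 4} (1998) 419--445.

\bibitem{KT} A.~Knutson and T.~Tao, The honeycomb model of
$GL_n({\mathbb C})$ tensor products I: Proof of the saturation conjecture,
{\sl J. Amer. Math. Soc.} {\bf 12} (1999) 1055--1090.

\bibitem{KTW} A.~Knutson, T.~Tao and C.~Woodward, The honeycomb model of
$GL_n({\mathbb C})$ tensor products II: Puzzles determine facets of the
Littlewood--Richardson cone, {\sl J. Amer. Math. Soc.} {\bf 17} (2004) 19--48.

\bibitem{MPW} A.~Moitra, A.~Postnikov and D.~Woodruff, Honeycombs and sums of
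Hermitian matrices, revisited, arXiv:2607.06710 (2026).

\end{thebibliography}

\end{document}
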